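# An elementary proof of the classification of resistance forms on the basilica Julia set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogers and Teplyaev classified the local regular resistance forms on the basilica Julia set that induce its usual topology. We give a short proof that quotes no theorem about resistance forms or Dirichlet forms. In one direction, midpoint coordinates turn the energy into the squared norm of $\ell^2$. In the other, the resistances are recovered from a single identity: the conductance between two vertices is the energy of the minimum of their harmonic basis functions.

## 1. The theorem

### Cells

Let $J$ be the Julia set of $z^2-1$, and let $a=(1-\sqrt5)/2$. The theorem is stated in terms of the standard decomposition of $J$ into cells [RT, §2], which we take as the setting.

For $n\ge1$, the $n$-cells $J_\alpha$ are indexed by the words $\alpha\in\{1,2,3,4\}\times\{1,2,3\}^{n-1}$, and we write $|\alpha|=n$. Each cell contains two *endpoints* $x_\alpha,y_\alpha$. The cell is called an *arc* if they are distinct and a *loop* if they coincide.

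- **(J1)** $J$ is the union of two arcs $J_1,J_2$ with endpoints $\pm a$ and two loops $J_3,J_4$, one at each of these points. Each cell $J_\alpha$ has a *midpoint* $m_\alpha\ne x_\alpha,y_\alpha$. The cell is the union of an arc $J_{\alpha1}$ from $x_\alpha$ to $m_\alpha$, an arc $J_{\alpha2}$ from $m_\alpha$ to $y_\alpha$, and a loop $J_{\alpha3}$ at $m_\alpha$.
- **(J2)** Cells are compact and connected. Distinct $n$-cells meet only in common endpoints.
- **(J3)** The largest Euclidean diameter of an $n$-cell tends to $0$. (By compactness and König's lemma, this says that nested sequences of cells shrink to points.)

Let $V_n$ be the set of endpoints of $n$-cells, and let $V_*=\bigcup_n V_n$ be the set of *vertices*. Thus $V_{n+1}$ is obtained from $V_n$ by adding one new midpoint for each $n$-cell, and the vertices in any cell are dense in it. Let $G_n$ be the graph on $V_n$ with one edge for each arc of level $n$. Parallel edges are allowed.

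### Forms

Write $\mathcal E(u)=\mathcal E(u,u)$. A *resistance form* on $V_*$ is a nonnegative symmetric bilinear form $\mathcal E$, on a vector space $\mathcal F$ of real functions on $V_*$, with the following properties.

- **(RF1)** $\mathcal F$ contains the constants, and $\mathcal E(u)=0$ exactly when $u$ is constant.
- **(RF2)** $\mathcal F/\mathbb R$ is a Hilbert space under $\mathcal E$.
- **(RF3)** Every function on a finite subset of $V_*$ extends to an element of $\mathcal F$.
- **(RF4)** $R(x,y):=\sup\{|u(x)-u(y)|^2:\mathcal E(u)\le1\}$ is finite for all $x,y\in V_*$.
- **(RF5)** Truncating $u\in\mathcal F$ to $[0,1]$ keeps it in $\mathcal F$ and does not increase its energy.

Clearly $\sqrt R$ is a metric. Let $\Omega$ be the completion of $V_*$ in it. Using $R$ instead gives the same completion and topology.

Call the form *admissible* if the following three conditions hold.

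1. The identity of $V_*$ extends to a homeomorphism $\Omega\to J$. By (RF4) we may then regard $\mathcal F$ as a subspace of $C(J)$.
2. The form is *regular*: $\mathcal F$ is uniformly dense in $C(J)$.
3. The form is *local*: $\mathcal E(u,v)=0$ whenever $u$ and $v$ have disjoint supports in $J$.

### Weights

Give each arc $J_\alpha$ a weight $r_\alpha\in(0,\infty)$. For $u:V_*\to\mathbb R$ put
$$
E_n(u)=\sum_{\text{arcs},\ |\alpha|=n}\frac{(u(x_\alpha)-u(y_\alpha))^2}{r_\alpha},\qquad
\mathcal E_r(u)=\sup_n E_n(u),\qquad
\mathcal F_r=\{u:\mathcal E_r(u)<\infty\}.
$$
If $J_\alpha$ is an arc of level $n$, then $J_{\alpha1}$ and $J_{\alpha2}$ are the only edges of $G_{n+1}$ at $m_\alpha$, and they lead to different vertices. Hence
$$
\frac1{r_{\alpha1}}=-E_{n+1}(\mathbf 1_{x_\alpha},\mathbf 1_{m_\alpha}),\qquad
\frac1{r_{\alpha2}}=-E_{n+1}(\mathbf 1_{m_\alpha},\mathbf 1_{y_\alpha}). \tag{1}
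$$

For $x,y\in V_*$, let $S(x,y)$ be the infimum of the total weights of finite chains of arcs, joined end to end, from $x$ to $y$. Let $d_n$ be the largest $S$-diameter of the sets $V_*\cap J_\alpha$ with $|\alpha|=n$.

**Theorem** (Rogers–Teplyaev [RT, Theorem 3.9]). *The map $r\mapsto(\mathcal E_r,\mathcal F_r)$ is a bijection from the families of positive weights satisfying*
$$
r_\alpha=r_{\alpha1}+r_{\alpha2}\quad\text{for every arc }J_\alpha, \tag{A}
$$
$$
\lim_{n\to\infty}d_n=0 \tag{D}
$$
*onto the admissible resistance forms. The trace of $\mathcal E_r$ on $V_n$ is $E_n$; that is, $E_n(f)$ is the least energy of an extension of $f:V_n\to\mathbb R$. Given* (A), *the condition $\sum_n\max_{|\alpha|=n}r_\alpha<\infty$ is sufficient but not necessary for* (D).

Section 6 checks that these conventions agree with those of [RT].

## 2. Previous work and what is new

This classification is the main theorem of [RT], which goes on to study the spectra of two particular examples. I know of no other proof of it. Later constructions on related spaces, such as stable looptrees [A] and iterated graph systems [N], produce particular forms using Kigami's general theory [K1, K2].

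The contribution here is the proof. Beyond (J1)–(J3), it uses only elementary facts about Hilbert spaces and compact metric spaces.

| Task | In [RT] | Here |
|---|---|---|
| Weights define a resistance form | Kigami's theorems on traces and compatible sequences [K2] | Completing a square identifies $\mathcal F_r/\mathbb R$ with $\ell^2$ |
| $R$ is comparable to $S$ | Infinite paths in $\Omega$, decomposed along an infinite series of loops | Cauchy–Schwarz and one test function on a finite graph |
| $\Omega=J$, regularity, locality | Kigami's regularity theorem [K2], Teplyaev's results on cell structures [T], and a two-way comparison of Cauchy sequences | One uniform continuity estimate and compactness of $J$ |
| The trace of any admissible form has the shape $E_n$ | Stated without proof [RT, (3.1)] | Proved, by identity (7) |

The last row does require an argument. One must exclude both a nonzero conductance between non-neighbours and a zero conductance across an arc. In the more general setting of [IRT, §2], irreducibility on each cell is an assumption. Lemmas 2–4 below serve only to supply this step. I have not seen identity (7) elsewhere.

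Several ingredients are borrowed, although all are proved here. The midpoint coordinates are the Faber–Schauder coefficients familiar from Lévy's construction of Brownian motion. The inequality in Lemma 1, and the reason for its factor $2$, come from [RT, Lemma 3.7]. Approximation by piecewise harmonic functions, uniformly and in energy, follows Kigami [K1]. The one-line check of locality is as in [T], and the truncation in Lemma 2 is standard for Dirichlet forms.

## 3. From weights to forms

Throughout this section, $r$ is a family of positive weights satisfying (A).

### 3.1. The energy is a sum of squares of free coordinates

For $p,q>0$, completing the square gives
$$
\frac{(t-s)^2}{p}+\frac{(t-s')^2}{q}
=\frac{(s-s')^2}{p+q}+\Big(\frac1p+\frac1q\Big)\Big(t-\frac{qs+ps'}{p+q}\Big)^2. \tag{2}
$$
Accordingly, define
$$
\xi_\alpha(u)=\Big(\frac1{r_{\alpha1}}+\frac1{r_{\alpha2}}\Big)^{1/2}
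\Big(u(m_\alpha)-\frac{r_{\alpha2}\,u(x_\alpha)+r_{\alpha1}\,u(y_\alpha)}{r_{\alpha1}+r_{\alpha2}}\Big).
$$
We include the empty word, with $x_\varnothing=y_\varnothing=a$ and $m_\varnothing=-a$, so that $E_1=\xi_\varnothing^2$.

Apply (2) in each $n$-cell, with $t=u(m_\alpha)$. For a loop, the first term on the right vanishes. For an arc, by (A), it is the corresponding term of $E_n$. Therefore $E_{n+1}=E_n+\sum_{|\alpha|=n}\xi_\alpha^2$, and so
$$
E_n(u)=\sum_{|\alpha|<n}\xi_\alpha(u)^2,\qquad
\mathcal E_r(u)=\sum_\alpha\xi_\alpha(u)^2. \tag{3}
$$

Every vertex other than $a$ is $m_\alpha$ for exactly one word $\alpha$. Hence $u(a)$ and the numbers $\xi_\alpha(u)$ can be prescribed arbitrarily, and they determine $u$ recursively. By (3), $\mathcal F_r/\mathbb R$ is isometric to $\ell^2$, which gives (RF1) and (RF2). Each difference $u(x)-u(y)$ is a finite linear combination of coordinates, which gives (RF4). Property (RF5) holds term by term in each $E_n$.

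Given $f$ on $V_n$, let $I_nf$ be its extension with $\xi_\alpha=0$ for all $|\alpha|\ge n$. By (3), it has energy $E_n(f)$, and no extension has less. This proves (RF3). Thus **$\mathcal E_r$ is a resistance form with traces $E_n$.** By (1) and (A), these traces determine $r$, so **the map in the theorem is injective.**

Each new value of $I_nf$ is a weighted average of the values at the endpoints of a cell. Hence, on each $n$-cell, $I_nf$ lies between its values at the endpoints.

### 3.2. Resistance and length

**Lemma 1.** *For the form $\mathcal E_r$, we have $S/2\le R\le S$ on $V_*$.*

*Proof.* Let $x\ne y$. By (A), subdividing an arc does not change the weight of a chain. So $S(x,y)$ is the infimum, over $n$ with $x,y\in V_n$, of the weighted length $\ell$ of a shortest path $\gamma$ from $x$ to $y$ in $G_n$. It suffices to prove $\ell/2\le R(x,y)\le\ell$.

Cauchy–Schwarz along $\gamma$ gives $|u(x)-u(y)|^2\le\ell\,E_n(u)$. Hence $R(x,y)\le\ell$.

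The graph $G_1$ is a cycle, and $G_{n+1}$ arises from $G_n$ by subdividing edges and attaching cycles at single vertices. So $G_n$ is connected and each edge lies on exactly one cycle. In particular, a simple path cannot leave a cycle and later return to it.

Thus each cycle containing an edge of $\gamma$ splits into two paths with the same ends: a piece of $\gamma$, of length $s$, and the other side, of length $t$. Since $\gamma$ is shortest, $t\ge s$. Let $f$ increase with slope $1$ along the first path and with slope $s/t$ along the second. Let $f$ be constant on each remaining cycle. These increments sum to zero around every cycle, so they define a function on $V_n$. It satisfies
$$
f(y)-f(x)=\ell,\qquad E_n(f)=\sum\Big(s+\frac{s^2}{t}\Big)\le2\ell .
$$
Testing with $I_nf$ gives $R(x,y)\ge\ell/2$. ∎

### 3.3. Condition (D) implies admissibility

Assume (D). Let $\eta_n>0$ be the least Euclidean distance between two disjoint $n$-cells. Vertices at distance less than $\eta_n$ lie in $n$-cells that coincide or share an endpoint. Since $R\le S$, for all large $n$ and all $u\in\mathcal F_r$ we get
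$$
|u(x)-u(y)|^2\le2d_n\,\mathcal E_r(u)\qquad\text{whenever }|x-y|<\eta_n. \tag{4}
$$
So $u$ is uniformly continuous on $V_*$. It extends continuously to $J$, and (4) then holds on $J$.

*Regularity.* Let $f\in C(J)$. On each $n$-cell, $|I_nf-f|$ is at most the oscillation of $f$ on that cell. By (J3), $I_nf\to f$ uniformly.

*Locality.* If $u$ and $v$ have disjoint supports, then for large $n$ no $n$-cell meets both supports. Hence $\mathcal E_r(u,v)=\lim_n E_n(u,v)=0$.

*Topology.* For $x,y\in J$ put
$$
\rho(x,y)=\sup\{|u(x)-u(y)|:\mathcal E_r(u)\le1\}.
$$
This extends $\sqrt R$ and satisfies the triangle inequality. It is finite by (4) and the density of $V_*$, and it separates points by regularity. By (4), the identity $J\to(J,\rho)$ is continuous. As $J$ is compact, it is a homeomorphism. So $(J,\rho)$ is complete and contains $V_*$ as a dense subset, which means that it is $\Omega$.

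## 4. From forms to weights

Let $(\mathcal E,\mathcal F)$ be admissible. By translating and scaling in (RF5), truncation to any bounded interval preserves $\mathcal F$ and does not increase energy. Elements of $\mathcal F$ are bounded, so $\mathcal F$ is closed under $u^+=\max(u,0)$ and $u\wedge v=u-(u-v)^+$.

**Lemma 2.** *If $u,v\in\mathcal F$ and $uv=0$, then $\mathcal E(u,v)=0$.*

*Proof.* Let $u_\varepsilon$ be the truncation of $u$ to $[-\varepsilon,\varepsilon]$. Then $u-u_\varepsilon$ is supported in $\{|u|\ge\varepsilon\}$, while $v$ is supported in $\{u=0\}$. Locality gives $\mathcal E(u,v)=\mathcal E(u_\varepsilon,v)$.

As $\varepsilon\to0$, the functions $u_\varepsilon$ stay bounded in $\mathcal F/\mathbb R$ and tend to $0$ pointwise. By (RF4), their only weak cluster point is $0$. Hence $\mathcal E(u_\varepsilon,v)\to0$. ∎

Fix $n$, and let $N_n=\{w\in\mathcal F:w|_{V_n}=0\}$. By (RF4), this is a closed subspace of $\mathcal F/\mathbb R$. By (RF3) and orthogonal projection, each $f:V_n\to\mathbb R$ has a unique extension $H_nf\in\mathcal F$ orthogonal to $N_n$. It depends linearly on $f$ and has the least energy among all extensions.

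Put $\psi_x=H_n\mathbf 1_x$ for $x\in V_n$. Since $\sum_x\psi_x=1$, the matrix $\mathcal E(\psi_x,\psi_y)$ has zero row sums. The trace of $\mathcal E$ on $V_n$ is therefore
$$
Q_n(f):=\mathcal E(H_nf)=\sum_{\{x,y\}\subset V_n}c_n(x,y)\,(f(x)-f(y))^2, \tag{5}
$$
where, for $x\neq y$,
$$
c_n(x,y)=-\mathcal E(\psi_x,\psi_y)=-Q_n(\mathbf 1_x,\mathbf 1_y). \tag{6}
$$

**Lemma 3.** *On each $n$-cell $K$, the function $h=H_nf$ lies between its values at the endpoints.*

*Proof.* Let $\lambda$ exceed both endpoint values. By (J2), the compact set $B=K\cap\{h\ge\lambda\}$ is disjoint from the union $K'$ of the other $n$-cells. By regularity, some $g\in\mathcal F$ satisfies $g>h-\lambda$ on $B$ and $g<0$ on $K'$. The function
$$
w=\big((h-\lambda)\wedge g\big)^+\in\mathcal F
$$
equals $(h-\lambda)^+$ on $K$ and $0$ on $K'$. So $w\in N_n$ and $(h-\lambda-w)\,w=0$. Lemma 2 gives $\mathcal E(w)=\mathcal E(h-\lambda,w)=0$. Thus $w=0$, that is, $h\le\lambda$ on $K$. The same argument applies to $-h$. ∎

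**Lemma 4.** *For distinct $x,y\in V_n$,*
$$
c_n(x,y)=\mathcal E(\psi_x\wedge\psi_y). \tag{7}
$$
*This number is positive if $x$ and $y$ are adjacent in $G_n$, and zero otherwise.*

*Proof.* The function $w=\psi_x\wedge\psi_y$ vanishes on $V_n$, so it is orthogonal to $\psi_x$ and $\psi_y$. Also $(\psi_x-w)(\psi_y-w)=0$. By Lemma 2,
$$
0=\mathcal E(\psi_x-w,\psi_y-w)=-c_n(x,y)+\mathcal E(w),
$$
which is (7).

By Lemma 3, each $\psi_z$ is nonnegative and vanishes on every $n$-cell that does not have $z$ as an endpoint. So $w=0$ if $x$ and $y$ are not adjacent. If they are the endpoints of an $n$-cell, then $\psi_x+\psi_y=1$ on that cell. The cell is connected, so $\psi_x=\psi_y=\frac12$ somewhere on it. Then $w$ is not constant, and $\mathcal E(w)>0$. ∎

**The weights.** For an arc $J_\alpha$ of level $n$, Lemma 4 allows us to define
$$
r_\alpha=\frac1{c_{n+1}(x_\alpha,m_\alpha)}+\frac1{c_{n+1}(m_\alpha,y_\alpha)}\in(0,\infty). \tag{8}
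$$
By the least-energy property, $Q_n(f)$ is the minimum of $Q_{n+1}$ over all choices of values at the new midpoints. By (5) and Lemma 4, each such midpoint interacts only with the endpoints of its own $n$-cell. We can therefore minimize cell by cell. A loop contributes $0$, and by (2) an arc contributes $(f(x_\alpha)-f(y_\alpha))^2/r_\alpha$.

Hence $Q_n=E_n$ for every $n$. By (1) and (6), the two terms in (8) are then $r_{\alpha1}$ and $r_{\alpha2}$. This proves (A).

**The form is $\mathcal E_r$.** If $u\in\mathcal F$, then $E_n(u)=Q_n(u)\le\mathcal E(u)$ for all $n$, so $u\in\mathcal F_r$.

Now take any $u\in\mathcal F_r$. For $k\ge n$ we have $H_ku-H_nu\in N_n$, so by Pythagoras
$$
\mathcal E(H_ku-H_nu)=E_k(u)-E_n(u).
$$
Thus $H_nu$ converges in $\mathcal F/\mathbb R$. Since $H_nu=u$ on $V_n$, (RF4) shows that the limit is $u$. Hence $u\in\mathcal F$ and $\mathcal E(u)=\lim_n E_n(u)=\mathcal E_r(u)$.

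**Condition (D).** By admissibility, $R$ extends to a continuous function on the compact space $J\times J$ that vanishes on the diagonal. By uniform continuity and (J3), the largest $R$-diameter of an $n$-cell tends to $0$. Lemma 1 gives $S\le2R$, so (D) holds.

This proves that the map in the theorem is a bijection.

## 5. The summability condition

*Sufficiency.* Let $\varepsilon_k=\max_{|\alpha|=k}r_\alpha$, and let $K$ be an $n$-cell. For $k>n$, a vertex of $K$ in $V_k\setminus V_{k-1}$ is joined to $V_{k-1}\cap K$ by an arc of level $k$ inside $K$. Iterating, every vertex of $K$ is within $S$-distance $\sum_{k>n}\varepsilon_k$ of an endpoint of $K$. Therefore
$$
d_n\le\varepsilon_n+2\sum_{k>n}\varepsilon_k,
$$
and summability implies (D). Note that the estimate for $K$ uses only arcs inside $K$.

*Non-necessity.* Call the arcs $J_{1\omega}$, where $\omega$ is a possibly empty word in $\{1,2\}$, *upper arcs*. Under repeated bisection they correspond to the dyadic intervals $[s,t]\subset[0,1]$. Give each the weight $F(t)-F(s)$, where
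$$
F(t)=\frac1{\log_2(2/t)},\qquad F(0)=0.
$$
Give every other arc the weight $2^{-|\alpha|}$. These weights are positive and satisfy (A). Since $\varepsilon_n\ge F(2^{1-n})=1/n$, the series $\sum\varepsilon_n$ diverges.

An $n$-cell that is not an upper arc contains no upper arc, so its $S$-diameter is at most $3\cdot2^{-n}$ by the estimate above. Now let $J_\alpha$ be an upper arc of level $n$. Each of its vertices is an endpoint of an upper subarc or lies in a loop attached at such an endpoint. In either case it is within $2^{-n}$ of such an endpoint. By (A), any two of these endpoints are within $r_\alpha$ of each other. So the $S$-diameter is at most $r_\alpha+2\cdot2^{-n}$. This tends to $0$ uniformly in $\alpha$, because $F$ is uniformly continuous. Thus (D) holds, and the theorem is proved. ∎

## 6. Agreement with the conventions of [RT]

**The metric $S$.** In [RT], $S$ is defined on all of $\Omega$ by allowing infinite chains that converge at both ends. This is the continuous extension of our $S$, which exists by Lemma 1.

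Indeed, by continuity, an infinite chain from $x$ to $y$ has weight at least the extended $S(x,y)$. Conversely, choose vertices converging rapidly to $x$ and to $y$, join consecutive ones by nearly shortest finite chains, and erase cycles. This gives chains of weight arbitrarily close to $S(x,y)$.

The diameter condition in [RT] refers to whole cells, so it implies (D). Conversely, under (D) we have $\Omega=J$, and the vertices of each cell are dense in it. The two diameters are then equal.

**Locality and regularity.** Suppose $\Omega=J$, and let $\mu$ be a finite Borel measure of full support. As $R$ is bounded, the norm $(\mathcal E(u)+\|u\|_{L^2(\mu)}^2)^{1/2}$ controls the supremum norm. With (RF2), this shows that $\mathcal E$ is closed in $L^2(\mu)$. Since $\mathcal F\subset C(J)$, our definitions of local and regular are exactly the usual ones for a Dirichlet form on $L^2(J,\mu)$.
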